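# Uniform open image theorems in positive characteristic for points of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a curve over a finitely generated field of characteristic $p>0$, and let $\rho$ be a geometrically Lie perfect $\ell$-adic representation of $\pi_1(X)$, with $\ell=p$ allowed. We prove that the open Galois images at points of bounded degree have bounded index. The other points of bounded degree lie, with finitely many exceptions, in finitely many families of Frobenius twists, and we determine exactly when such families occur. For semisimple representations, only finitely many Galois images occur in bounded degree, up to conjugacy.

## 1. Introduction

Let $k$ be a finitely generated field of characteristic $p>0$, let $K$ be an algebraic closure of $k$, and let $\mathbb F\subset K$ be the algebraic closure of $\mathbb F_p$. Write $G_E=\operatorname{Aut}(\overline E/E)$ for a field $E$. Let $X$ be a smooth geometrically connected $k$-curve, let $\ell$ be **any** prime, and let $\rho:\pi_1(X)\to GL_r(\mathbb Z_\ell)$ be continuous. Put
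$$\Pi=\rho(\pi_1(X)),\qquad \Delta=\rho(\pi_1(X_K)),\qquad \mathfrak g=\operatorname{Lie}\Pi,\qquad \mathfrak d=\operatorname{Lie}\Delta .$$
One calls $\rho$ *geometrically Lie perfect* (GLP) if $[\mathfrak d,\mathfrak d]=\mathfrak d$.

For a closed point $x$, let $\Pi_x\subset\Pi$ be the image of $G_{k(x)}$, defined up to conjugacy. Call $x$ *exceptional* if $\Pi_x$ is not open. Let $X(\le d)$ be the set of closed points of degree at most $d$, and $X^{ex}(\le d)$ the subset of exceptional ones.

### Previous results

In characteristic zero, Cadoret and Tamagawa [CT1, CT2] proved for GLP representations that $X^{ex}(\le d)$ is finite and that $[\Pi:\Pi_x]$ is bounded on the rest of $X(\le d)$.

Ambrosi [A1] stated the same conclusions in characteristic $p$ for $d=1$ and $\ell\neq p$. His proof combines a theorem on genus growth with [EEHK, Theorem 3], to which Tamagawa later found a counterexample. The proof of both conclusions is affected, and the finiteness assertion is false. Indeed, as Ellenberg observed, the family $E_j\times E_t$ over the $j$-line, with $k=\mathbb F_p(t)$, is exceptional at every $j=t^{p^m}$. See [A2, §1.7.1].

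Tamagawa recovered finiteness under an extra hypothesis. Say that $\rho$ is *Lie unrelated* (LU) if $\mathfrak d$ and $\operatorname{Lie}(\rho(\pi_1(X_{k\mathbb F}))/\Delta)$ have no nonzero common quotient. His theorem, as reported in [A2, §1.7.1], gives finiteness of $X^{ex}(\le1)$ for cohomological LU representations with $\ell\ne p$. I know it only through that account, and claim no novelty in the case where $d=1$, $\ell\ne p$ and LU all hold.

Points of bounded degree are left open in [A1, §3.3]. The route proposed there is growth of the isogonality of [CT4]. This fails for towers defined over $\mathbb F$.

### New results

A *Frobenius datum* consists of:

* a finite extension $k'/k$ and a finite field $\mathbb F_q\subset k'$;
* smooth geometrically connected curves $Y/k'$ and $B/\mathbb F_q$, with $B$ projective;
* nonconstant morphisms $f:Y\to X_{k'}$ and $\psi:Y\to B_{k'}$;
* a point $\beta\in B(k')$ not in $B(\mathbb F)$.

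The automorphism $\sigma:a\mapsto a^q$ of $K$ acts on $B(K)$. The *Frobenius family* of the datum is the set of closed points of $X$ underlying
$$\bigcup_{m\ge0}f\big(\psi^{-1}(\sigma^m\beta)\big).$$
It is an infinite set of points of bounded degree.

Call the datum *diagonal* if there is a continuous surjection $\tau:G_{\mathbb F_q(B)}\to S$, onto an $\ell$-adic Lie group with simple Lie algebra, such that both $\psi^*\tau$ and $\beta^*\tau$, viewed on $G_{k'(Y)}$, factor through $f^*\rho$. This abstracts Ellenberg's example.

**Theorem A.** *Suppose that $\rho$ is GLP.*

1. *For every $d$, the index $[\Pi:\Pi_x]$ is bounded on $X(\le d)\setminus X^{ex}(\le d)$.*
2. *For every $d$, all but finitely many points of $X^{ex}(\le d)$ lie in finitely many Frobenius families, each consisting entirely of exceptional points.*
3. *The sets $X^{ex}(\le d)$ are finite for all $d$ if and only if there is no diagonal Frobenius datum. In particular, they are finite if $\rho$ is LU.*

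The second theorem uses the condition
$$\text{(I)}\qquad \mathfrak g=\mathfrak d+\{z\in\mathfrak g:[z,\mathfrak d]=0\}.$$
It holds if $\mathfrak d$ is semisimple, if $\Delta$ is open in $\Pi$, or if $\mathfrak g$ is reductive. The last case covers every $\rho$ for which $\rho\otimes\mathbb Q_\ell$ is semisimple.

**Theorem B.** *Under* (I), *for every $d$ the groups $\Pi_x$ with $x\in X(\le d)$, including the non-open ones, form finitely many conjugacy classes in $\Pi$.*

**Corollary C.** *Fix $d\geq 1$.*

1. *For an abelian scheme $A\to X$ and any prime $\ell$, including $p$, the order of $A_x(k(x))[\ell^\infty]$ is bounded for $x\in X(\le d)$.*
2. *Let $\ell\ne p$ and let $Z\to X$ be smooth and projective. Suppose its closed fibres satisfy the Tate conjecture for divisors over all finite extensions. Then the order of $\operatorname{Br}(Z_{\bar x})[\ell^\infty]^{G_{k(x)}}$ is bounded for $x\in X(\le d)$.*

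For torsion at $k$-rational points see [CT3], and for elliptic curves see [P]. The recent torsion bounds of [LY, GG, JSX] concern characteristic zero or elliptic curves.

The results above thus treat every degree and include $\ell=p$. They need no LU hypothesis for the uniform bounds, and they describe the exceptional locus when it is infinite. The bounds are not effective.

**Method.** A sequence of points of bounded degree determines a tower of curves to which it lifts. We descend this tower to one on which the Galois conjugates of the points are pairwise independent (§5). If the genus stays bounded, the images are open (§3). Otherwise the descended tower is defined over $\mathbb F$ and the points are Frobenius twists of one point (§4). We then compute the images along the twists (§6).

## 2. Preliminaries

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. "Almost all $n$" means all $n$ in some member of $\omega$.

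Let $G$ be a compact $\ell$-adic Lie group. Its closed subgroups and Hausdorff quotients are again such groups. It is topologically finitely generated, and its Frattini subgroup is open [S1, §10.6].

Given closed subgroups $H_n$, there is a unique closed subgroup $C=\lim H_n$ such that, for each open normal $V\subset G$, one has $CV=H_nV$ for almost all $n$.

**Lemma 2.1.**

(a) *If $H_n\subset C=\lim H_n$ for almost all $n$, for instance if $C$ is open, then $H_n=C$ for almost all $n$. In particular, increasing sequences of closed subgroups are stationary.*

(b) *Let $H_i\subset H_i'$ be closed subgroups with $[H_i':H_i]$ bounded. The $H_i$ form finitely many conjugacy classes if and only if the $H'_i$ do.*

*Proof.* (a) Choose $V$ with $C\cap V$ inside the Frattini subgroup of $C$. Then $H_n(C\cap V)=C$ forces $H_n=C$.

(b) A finitely generated profinite group has finitely many open subgroups of bounded index. This gives one direction.

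For the other, we may assume that $H_i=H$ is fixed, and then that the normal core $H''$ of $H$ in $H_i'$ is fixed. The groups $H_i'/H''$ have bounded order in the compact Lie group $N_G(H'')/H''$. It therefore suffices to show that, for a finite group $\Theta$ and any compact $\ell$-adic Lie group $G$, the conjugation orbits in the compact space $\operatorname{Hom}(\Theta,G)$ are open.

Let $\ell^a$ be the $\ell$-part of $|\Theta|$. Take a small $G$-stable lattice $\mathfrak L\subset\operatorname{Lie}G$ and put $G_j=\exp(\ell^j\mathfrak L)$. For large $j$, the map $\ell^{-j}\log$ identifies the $G$-module $G_j/G_{j+a+1}$ with $\mathfrak L/\ell^{a+1}\mathfrak L$.

Two homomorphisms congruent modulo $G_j$ differ by a cocycle with values in this module. The natural map $G_j/G_{j+a+1}\to G_{j-a}/G_{j+1}$ becomes multiplication by $\ell^a$, which kills $H^1(\Theta,\mathfrak L/\ell^{a+1}\mathfrak L)$. So conjugation by an element of $G_{j-a}$ makes the two homomorphisms congruent modulo $G_{j+1}$. Iterating and passing to the limit shows that they are conjugate. ∎

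Tate modules are formed with geometric points, also when $\ell=p$.

**Lemma 2.2.** *If $A$ is $\mathbb G_m$ or an abelian variety over a finite extension $k'$ of $k$, then $V_\ell A$ has no nonzero subquotient with trivial $G_{k'}$-action.*

*Proof.* Spread $A$ out, with constant $\ell$-rank, over a variety over $\mathbb F_p$. A closed fibre has finitely many rational points, so its Frobenius does not have the eigenvalue $1$. ∎

## 3. Towers of bounded genus

Let $\Lambda$ be an algebraic closure of $K(X)$. A *function field* will mean a subfield of $\Lambda$ that is finitely generated and transcendental over $K$.

Let $A$ be $\mathbb G_m$ or an elliptic curve over $K$, and let $z\in A(\Lambda)\setminus A(K)$. The field generated over $K$ by all $\ell$-power division points of $z$ will be called a *Kummer field*.

The next proof follows [CT1] and [A1] in comparing a tower with its Galois closure. Using the upper ramification numbering makes it work for $\ell=p$ too.

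**Proposition 3.1.** *Let $E$ be a function field and $M/E$ a Galois extension whose group $G$ is an $\ell$-adic Lie group. Let $C\subset G$ be closed and not open. If the function fields in $M^C$ have bounded genus, then $M^C$ lies in a Kummer field.*

*Proof.* As $M^C/E$ is infinite, Riemann–Hurwitz shows that all these genera are at most $1$.

For $V$ open and normal, $N_V=\bigcap_{v\in V}vCv^{-1}$ is the normal core of $C$ in $CV$. It increases as $V$ shrinks, so it stabilizes at some $V_0$ by Lemma 2.1(a). Replace $G$ by $CV_0/N_{V_0}$, and $E,M,C$ accordingly. This leaves $M^C$ unchanged, and now $\bigcap_{v\in V}vCv^{-1}=1$ for every open $V$.

For $\gamma\ne1$, the set $\{x\in G:x^{-1}\gamma x\in C\}$ therefore has empty interior. It is locally the zero set of analytic functions, so it has Haar measure zero. Consequently, for any subgroup $I\subset G$,
$$\#(IxC/C)=\#I\in\mathbb N\cup\{\infty\}\quad\text{for almost every }x. \tag{1}$$
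For infinite $I$, apply the preceding observation to a countably infinite subgroup.

For each place $v$ of $E/K$, let $I_v^u\subset G$, $u>-1$, be the upper ramification groups. For open $U\subset G$, the discriminant of $M^U/E$ is the Artin conductor of the permutation representation on $G/U$ [S2, IV §3, VI §§2–3]. Its exponent at $v$ is
$$\int_{-1}^\infty\big([G:U]-\#(I_v^u\backslash G/U)\big)\,du .$$
Thus Riemann–Hurwitz gives
$$\lambda(U):=\frac{2g(M^U)-2}{[G:U]}=2g(E)-2+\sum_v\int_{-1}^\infty\!\!\int_G\Big(1-\frac1{\#(I_v^uxU/U)}\Big)\,dx\,du .$$
Let open normal subgroups $V_j$ decrease to $1$. By (1) and monotone convergence, $\lambda(CV_j)$ and $\lambda(V_j)$ increase to the same limit. Since $\lambda(CV_j)\le0$, every $M^{V_j}$ has genus at most $1$.

We show that $M$ itself lies in a Kummer field. For this we may shrink $G$, so assume it is torsion-free and pro-$\ell$. It is infinite.

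If some layer has genus $1$, take it as the base. All higher layers are then isogenies of $\ell$-power degree, and the claim follows.

Otherwise all finite quotients of $G$ embed in $PGL_2(K)$. If $\ell=p$, they have exponent dividing $p$, which is impossible. So $\ell\neq p$ and they are cyclic or dihedral. After passing to the open subgroup generated by squares, they are all cyclic. Every nontrivial layer is then totally ramified over two points and unramified elsewhere, and these two points are the same for all layers. Hence $M=K(z^{1/\ell^\infty})$ for a suitable $z$. ∎

**Proposition 3.2.** *Assume GLP or* (I). *Let $K\subset F'\subset F\subset\Lambda$ be perfect fields with $K(X)\subset F$ and $[F:F']<\infty$. If the function fields in $F'$ have bounded genus, then $\rho(G_F)$ is open in $\Delta$.*

*Proof.* First let $E_\infty$ be any Kummer field, attached to $(A,z)$. We claim that
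$$\rho(G_{K(X)E_\infty})\ \text{ is open in }\Delta. \tag{2}$$
Choose a finite $k'/k$ over which $A$ is defined. The extension $K(X)E_\infty/k'(X)(z)$ is normal. Kummer theory embeds $\operatorname{Aut}(K(X)E_\infty/K(X)(z))$ equivariantly in $T_\ell A$.

So the Lie algebra $\mathfrak n$ of the group in (2) is an ideal of $\mathfrak g$, and $\mathfrak d/\mathfrak n$ is abelian and a subquotient of $V_\ell A$. Under GLP this quotient vanishes. Under (I), $\mathfrak g$ acts trivially on it, hence so does an open subgroup of $G_{k'}$, and it vanishes by Lemma 2.2. This proves (2).

Now choose a function field $E\subset F'$. Let $R$ be the normal core in $G_E$ of $\ker(\rho|G_{EK(X)})$. An open subgroup of $G=G_E/R$ embeds in a finite power of $\Delta$, so $G$ is an $\ell$-adic Lie group. Let $C$ be the image of $G_{F'}$ in $G$. The image of $G_F$ has finite index in $C$.

If $C$ is open, we are done. Otherwise its fixed field lies in $F'$, hence in a Kummer field $E_\infty$ by Proposition 3.1. Then an open subgroup of $G_{E_\infty}$ lies in $G_FR$. Since $\rho(R)=1$, the result follows from (2). ∎

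## 4. Points of bounded degree on curves of large genus

For $E\subset K$, write $E^*$ for its ultrapower. Put
$$\Omega=K^*,\qquad P=\bigcup_{[k':k]<\infty}k'^*\subset\Omega .$$
The field $\Omega$ is algebraically closed and of infinite transcendence degree over $K$. The field $P$ contains $K$. It is perfect, because each $k'^{1/p}/k'$ is finite.

A point $z=(z_n)$ is algebraic over $P$ exactly when the $z_n$ have bounded degree for almost all $n$. In that case $k'^*(z)=\prod_\omega k'(z_n)$, since $k'(z_n)$ is spanned by monomials of bounded degree in the coordinates.

Let $B$ be a smooth projective connected $K$-curve. Call a tuple of points of $B(\Omega)\setminus B(K)$ *free* if the fields generated by its entries are pairwise algebraically independent over $K$.

**Proposition 4.1.** *Let $b\in B(\Omega)$ be algebraic over $P$, and suppose that its distinct conjugates $b^1,\dots,b^d$ form a free tuple. If $B$ has genus $g\ge10d^2$, then $B$ is defined over a finite field $\mathbb F_q$, and $b=(\sigma^{m_n}\beta)_n$ for some $\beta\in B(K)\setminus B(\mathbb F)$ and integers $m_n\ge0$.*

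We need two lemmas. The first is analogous to the classical bound on abelian relations of a web.

**Lemma 4.2.** *Let $\Lambda_1,\dots,\Lambda_m\subset\Omega$ be distinct algebraically closed fields of transcendence degree $1$ over $K$. Let $A/K$ be an abelian variety, and let $a_i\in A(\Lambda_i)$ satisfy $\sum a_i\in A(K)$. Then there is an abelian subvariety $A'$ of dimension at most $m(m-1)$ such that every $a_i$ becomes $K$-rational in $A/A'$.*

*Proof.* We may assume $m\ge2$. Write $a_i=\varphi_i(c_i)$, where $c_i\in C_i(\Lambda_i)$ is a generic point of a smooth projective curve and $\varphi_i:C_i\to A$ is a morphism. The closure $W\subset\prod C_i$ of $(c_i)$ surjects onto each $C_i\times C_j$ with $i\ne j$, and $\sum\varphi_i$ is constant on $W$.

Cut $W$ by general hyperplanes down to an integral curve, and let $T$ be its normalization. The projections $t_i:T\to C_i$ have degrees $e_i>0$. An effective divisor on $C_i\times C_j$ pulls back to an effective divisor on $W$, so it has nonnegative degree on $T$. In particular $Z_{ij}=(t_i,t_j)_*T$ has nonnegative self-intersection. Weil's formula for correspondences gives
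$$0\le Z_{ij}^2=2e_ie_j-\operatorname{Tr}(t_{i*}t_j^*t_{j*}t_i^*),$$
with traces taken on Tate modules at a prime other than $p$.

Let $\mathcal J=\prod\operatorname{Jac}(C_i)$. Define $R\in\operatorname{End}(\mathcal J)\otimes\mathbb Q$ by $R_{ii}=0$ and $R_{ij}=e_i^{-1}t_{i*}t_j^*$ for $i\neq j$. The inequality above gives $\operatorname{Tr}R^2\le2m(m-1)$.

The element $R$ is fixed by the Rosati involution of the product polarization with weights $e_i$. Its eigenvalues are therefore real [M, §21]. It acts as $-1$ on the identity component of the kernel of $u=\sum t_i^*:\mathcal J\to\operatorname{Jac}(T)$. Hence $2\dim\ker u\le\operatorname{Tr}R^2$, and $\dim\ker u\le m(m-1)$.

Since $\sum\varphi_it_i$ is constant, $(\varphi_i^*):A^\vee\to\mathcal J$ lands in $\ker u$. So the image $A'$ of the dual map $\mathcal J\to A$ has dimension at most $m(m-1)$. Each $\varphi_i(C_i)$ lies in a translate of $A'$. ∎

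Embed $B$ in its Jacobian $J$ using a $K$-point. Write $K\langle x\rangle$ for the perfect closure of $K(x)$.

**Lemma 4.3.** *Let $g\ge10d^2$, and let $(x_i)$ and $(y_i)$ be free $d$-tuples. Let $\alpha,\alpha':J\to A$ be homomorphisms of abelian varieties whose kernels have dimension at most $d(d-1)$. If*
$$\alpha\Big(\sum x_i\Big)-\alpha'\Big(\sum y_i\Big)\in A(K),$$
*then, after reordering, $K\langle x_i\rangle=K\langle y_i\rangle$ for all $i$.*

*Proof.* Group the $2d$ terms according to the algebraic closures of the fields $K(x_i)$ and $K(y_j)$. Each group contains at most one $x_i$ and at most one $y_j$. By Lemma 4.2, the sum of each group is $K$-rational modulo some $A'$ of dimension at most $2d(2d-1)$.

The induced maps $\bar\alpha,\bar\alpha':J\to A/A'$ have images of dimension at least
$$g-5d^2+3d>(g+1)/2 .$$
So $\bar\alpha(B)$ is a curve of geometric genus greater than $(g+1)/2$. By Riemann–Hurwitz, $B\to\bar\alpha(B)$ has separable degree $1$. Thus $K\langle\bar\alpha x_i\rangle=K\langle x_i\rangle$, and likewise $K\langle\bar\alpha' y_j\rangle=K\langle y_j\rangle$.

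No group can therefore be a singleton. For a group $\{x_i,y_j\}$, the rationality of $\bar\alpha x_i-\bar\alpha'y_j$ gives $K\langle x_i\rangle=K\langle y_j\rangle$. ∎

We use Hrushovski's Mordell–Lang theorem [H] in the following form.

> Let $W\subset J$ be an irreducible closed subvariety that meets a finitely generated subgroup of $J(K)$ in a Zariski dense set. Then $W=c+h^{-1}(W_0)$. Here $c\in J(K)$, the map $h:A_1\to A_0$ is a surjective homomorphism from an abelian subvariety $A_1\subset J$, and the abelian variety $A_0$ and its closed subvariety $W_0$ are defined over $\mathbb F$.

*Proof of Proposition 4.1.*

**Step 1: $B$ is defined over $\mathbb F$.** Suppose it is not. We first note:

$(*)$ For generic $x\in B(\Omega)$, only finitely many $y\in B(\Omega)$ satisfy $K\langle y\rangle=K\langle x\rangle$.

Indeed, such a $y$ has $K(y)=K(x)^{p^e}$ for some $e\in\mathbb Z$, so $B\cong B^{(p^e)}$. If $e\ne0$, the moduli point of $B$ is fixed by a power of Frobenius, and $B$ is defined over $\mathbb F$. So $e=0$, and $y$ lies in the finite set $\operatorname{Aut}(B)x$.

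Put $s=\sum b^i\in J(P)$, and let $W$ be its Zariski closure over $K$. For some finite $k'/k$ we have $s=(s_n)$ with $s_n\in J(k')$. Almost all $s_n$ lie in any given nonempty open subset of $W$. The group $J(k')$ is finitely generated by the Lang–Néron theorem. So $W=c+h^{-1}(W_0)$ as above.

Every generic point $s'\in W(\Omega)$ is the sum of a free $d$-tuple. To see this, extend the isomorphism $K(s)\cong K(s')$ to an embedding of $K(b^1,\dots,b^d)$ in $\Omega$.

This applies to $s'=s+a$ for $a\in(\ker h)(K)$. Lemma 4.3 with $\alpha=\alpha'=\mathrm{id}$, together with $(*)$, leaves finitely many possibilities for the tuple, and hence for $a$. So $h$ is an isogeny.

Lemma 4.2, applied to the images of the $b^i$ in $J/A_1$, gives $\dim J/A_1\le d(d-1)$, because $B$ generates $J$. By Poincaré reducibility, a positive multiple of $h$ extends to some $\alpha:J\to A_0$. Then $\dim\ker\alpha\le d(d-1)$.

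Let $\Phi$ be the Frobenius endomorphism of $A_0$ relative to a finite field of definition of $A_0$ and $W_0$. Put $w=h(s-c)$. Each $\Phi^jw$ is generic in $W_0$, so it equals $h(s^{(j)}-c)$ for some generic $s^{(j)}\in W(\Omega)$. Then
$$\Phi^j\alpha(s)-\alpha(s^{(j)})\in A_0(K).$$
By Lemma 4.3 and $(*)$, the $s^{(j)}$ take finitely many values.

So $w$ has finite Frobenius orbit, whence $w\in A_0(\mathbb F)$ and $s\in J(K)$. Lemma 4.2 now gives $g\le d(d-1)$, a contradiction.

**Step 2: an equivalence relation.** Descend $B$ and its embedding in $J$ to some $\mathbb F_q$. Let $E\subset K(B)$ be generated over $K$ by all nonconstant functions of degree at most $2d$. If there are none, let $\sim$ be equality on $B(K)$. Otherwise $E$ defines a map $\pi:B\to Z$, and we write $u\sim v$ when $\pi(u)=\pi(v)$. This construction is compatible with transport by automorphisms of $K$.

In the second case $\deg\pi\ge2$. To see this, build $E$ by adjoining the functions one at a time, starting from a rational field. At a step of degree $e$, Castelnuovo's inequality [St, Theorem 3.11.3] gives
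$$g_{\rm new}+2d-1\le e\,(g_{\rm old}+2d-1).$$
The product of these degrees is at most $2d$, so $g(Z)\le(2d-1)^2<g$.

**Step 3: differential descent.** This step uses the method of [AV]; see [BV] for symmetric squares. Fix a finite $k'/k$ containing $\mathbb F_q$, with separable closure $k^s$. Let $\mathcal U(B)$ be the set of $u\in B(k^s)$ such that

* $u$ has degree $d$ over $k'$;
* its conjugates $u_1,\dots,u_d$ are pairwise inequivalent;
* $\mathbb F_q(u)\not\subset(k^s)^p$.

We claim that $\mathcal U(B)$ is finite.

The group $J(k')/pJ(k')$ is finite. Suppose that $u,v\in\mathcal U(B)$ are not conjugate and that $\sum u_i\equiv\sum v_i$ in this group. Every regular differential $\eta$ on $B/\mathbb F_q$ comes from an invariant differential on $J$, and the pullback of an invariant differential is additive in the point. Hence
$$\sum u_i^*\eta=\sum v_i^*\eta\quad\text{in }\Omega^1_{k^s/\mathbb F_q}\qquad\text{for all }\eta .$$
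The third condition says that $u^*$ is nonzero on the cotangent line at $u$. Applying a suitable linear form on $\Omega^1_{k^s/\mathbb F_q}$, we see that the $2d$ distinct points $u_i,v_j$ impose dependent conditions on the canonical system.

By Riemann–Roch, some nonconstant function has at most simple poles at these points and no other poles. It lies in $E$. Its polar divisor thus contains a reduced fibre of $\pi$, so two of the $2d$ points are equivalent. Necessarily $u_i\sim v_j$ for some $i,j$. Given $u$, this leaves finitely many $v$, which proves the claim.

Now choose $k'$ so large that $k'^*(b)/k'^*$ is separable of degree $d$. For almost all $n$, the point $b_n$ is separable of degree $d$ over $k'$, and its conjugates are pairwise inequivalent by freeness. Also $b_n\notin B(\mathbb F)$ for almost all $n$, since $B(\mathbb F)$ has finitely many points of degree $d$ over $k'$ and $b\notin B(K)$.

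So there is a largest $e_n\ge0$ with $\mathbb F_q(b_n)\subset k'(b_n)^{p^{e_n}}$. Taking $p^{e_n}$-th roots of coordinates gives a point of $\mathcal U(B^{(p^{-e_n})})$. The twist depends only on $e_n$ modulo $[\mathbb F_q:\mathbb F_p]$. For almost all $n$ this residue is constant and, by the claim, so is the resulting point. The proposition follows. ∎

## 5. The tower attached to a sequence of points

Assume GLP or (I). Let $x_n\in X(K)$ be distinct points of degree at most $d$ over $k$. The point $\xi=(x_n)\in X(\Omega)$ is generic. Identify $K(X)$ with $K(\xi)$, and let $\Lambda$ be its algebraic closure in $\Omega$. Put
$$L=P(\xi),\qquad F=L\cap\Lambda .$$
Both fields are perfect, and $[L:P]\le d$.

Let $\widetilde X\to X$ be the Galois pro-cover with group $\Pi$, and choose lifts $\tilde x_n$ of the $x_n$. They define homomorphisms $\rho_n:G_{k(x_n)}\to\Pi$, with images $H_n$ representing $\Pi_{x_n}$. They also define a lift $\tilde\xi$ of $\xi$, which we use to regard $\rho$ as a map $G_{k(\xi)}\to\Pi$.

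**Lemma 5.1.** *If $k(x_n)\subset k_n\subset K$ are fields with $\prod_\omega k_n\subset L$, then $\rho(G_F)\subset\lim\rho_n(G_{k_n})$.*

*Proof.* Let $U$ be an open subgroup containing the limit. For almost all $n$, the image of $\tilde x_n$ in $\widetilde X/U$ is $k_n$-rational. So the image of $\tilde\xi$ is rational over $L$, hence over $F$. Thus $\rho(G_F)\subset U$. ∎

**Proposition 5.2.** *At least one of the following holds.*

(i) *Almost all $H_n$ equal one open subgroup of $\Pi$.*

(ii) *There are a Frobenius datum and a point $y=(y_n)\in Y(F)$ such that $f(y_n)=x_n$ and $\psi(y_n)=\sigma^{m_n}\beta$, with $m_n\geq 0$, for almost all $n$. Moreover, let $b=\psi(y)$ and let $\Lambda_0\subset\Lambda$ be the algebraic closure of $\mathbb F(b)$. Then*
$$k'\cap\mathbb F=\mathbb F_q,\qquad K(y)\cap\Lambda_0=\mathbb F(b),\qquad F\subset K(y)\Lambda_0 .$$

*Proof.* The stabilizer of the subfield $\Lambda$ in $\operatorname{Gal}(\overline P/P)$ contains $\operatorname{Gal}(\overline P/L)$. Let $L'\subset L$ be its fixed field, and put $F'=L'\cap\Lambda$.

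The $L'$-conjugates of an element of $F$ lie in $\Lambda$, so its minimal polynomial over $L'$ has coefficients in $F'$. As $F'$ is perfect, $[F:F']\le d$.

If the function fields in $F'$ have bounded genus, then $\rho(G_F)$ is open in $\Delta$ by Proposition 3.2. By Lemma 5.1, this group lies in $C=\lim H_n$. Also $[\Pi:C\Delta]\le d$, since $[\Pi:H_n\Delta]\le d$ for all $n$. So $C$ is open, and Lemma 2.1(a) gives (i).

Otherwise choose a function field $K(b)\subset F'$ of genus at least $10d^2$, where $b$ is a generic point of a smooth projective curve $B$. By the definition of $L'$, distinct $P$-conjugates of $b$ generate fields with distinct algebraic closures. They therefore form a free tuple, of length at most $d$. By Proposition 4.1, $B$ is defined over a finite field and $b=(\sigma^{m_n}\beta)$. Let $\Lambda_0$ be the algebraic closure of $\mathbb F(b)$.

The same argument applies to every larger function field $K(b')\subset F'$, so its curve $B'$ is also defined over $\mathbb F$. The morphism $B'\to B$ is then defined over $\mathbb F$. Indeed, it is a power of relative Frobenius followed by a separable map. By de Franchis' theorem there are finitely many such separable maps, and $\operatorname{Aut}(K/\mathbb F)$ permutes them. Hence $b'\in B'(\Lambda_0)$, and we conclude that $F'\subset K\Lambda_0$.

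Choose a function field $K(y)\subset F$ containing $K(\xi)$ and $K(b)$, with $F=F'K(y)$. Then $F\subset K(y)\Lambda_0$.

Since $K$ and $\Lambda_0$ are linearly disjoint over $\mathbb F$, the extension $K(y)\cap\Lambda_0$ of $\mathbb F(b)$ is finite. Replace $B$ and $b$ by the corresponding cover and its generic point. The new $b$ still has the form $(\sigma^{m_n}\beta)$, for two reasons:

* We may enlarge $\mathbb F_q$ at will, after replacing $\beta$ by a twist, because $m_n$ is almost constant modulo any fixed integer.
* Once the cover is defined over $\mathbb F_q$, the points $\sigma^{-m_n}b_n$ lie in one finite fibre, so almost all of them coincide.

Finally, choose a smooth curve $Y$ with function field $K(y)$ on which the maps to $X$ and $B$ are defined. Descend everything to a finite extension $k'$ of $k$, and enlarge $\mathbb F_q$ to $k'\cap\mathbb F$. ∎

## 6. Galois images along a Frobenius family

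In general the images can vary along a Frobenius family. For example, take $\ell\ne p$ and the Kummer representation of the function $z/t$ on $\mathbb G_m$ over $\mathbb F_p(t)$. Its image at $z=t^{p^m}$, $m\geq1$, is open of unbounded index. We show that our hypotheses exclude this behaviour.

For any Frobenius datum, let $Y^\circ$ be the fibre of $Y\to B$ over the generic point of the $\mathbb F_q$-curve $B$. It is a normal integral scheme, so $G_{k'(Y)}\to\pi_1(Y^\circ)$ is surjective. It contains every $y'\in Y(K)$ lying over some $\sigma^m\beta$. Absolute Frobenius acts trivially on fundamental groups. Therefore
$$G_{k'(y')}\to\pi_1(Y^\circ)\to G_{k'}\times G_{\mathbb F_q(B)}\quad\text{is conjugate to}\quad a\mapsto(a,\beta_*a). \tag{3}$$

Now suppose that we are in case (ii) of Proposition 5.2. Put
$$\Gamma=G_{k'},\qquad\Sigma=\operatorname{Aut}(\Lambda_0/\mathbb F_q(b)).$$
Both groups surject onto $G_{\mathbb F_q}=\widehat{\mathbb Z}$. Call the kernels $\Gamma^0$ and $\Sigma^0$, and put $\mathcal G=\Gamma\times_{\widehat{\mathbb Z}}\Sigma$.

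Extending $\beta$ to an $\mathbb F$-embedding $\Lambda_0\to K$ gives a map $\beta_*:\Gamma\to\Sigma$ over $\widehat{\mathbb Z}$. Since $k'$ is finitely generated, $\beta_*\Gamma^0$ is open in $\Sigma^0$.

The natural map $G_{k'(y)}\to\mathcal G$ is surjective, because $Y$ is geometrically connected and $K(y)\cap\Lambda_0=\mathbb F(b)$. Its kernel is $G_{K(y)\Lambda_0}$. Put
$$\Pi_Y=\rho(G_{k'(y)}),\qquad N=\rho(G_{K(y)\Lambda_0}).$$
Then $\Pi_Y$ is open in $\Pi$, the subgroup $N$ is normal in $\Pi_Y$, and $\rho$ induces a surjection $\theta:\mathcal G\to\Pi_Y/N$.

The closed normal subgroups
$$Q'=\theta(\Gamma^0\times1),\qquad Q=\theta(1\times\Sigma^0)$$
commute with each other. Conjugation induces an action of $\Gamma$ on $Q'$ and an action of $\Sigma$ on $Q$. Write $\mathfrak q'$ and $\mathfrak q$ for their Lie algebras. For $\delta\in\Sigma$, put
$$s_\delta(a)=\theta\big(a,\delta\beta_*(a)\delta^{-1}\big),\qquad D_\delta=s_\delta(\Gamma).$$
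By (3), we have:

$(**)$ For every $y'$ over some $\sigma^m\beta$, the image of $G_{k'(y')}$ in $\Pi_Y/N$ is conjugate to a subgroup of index at most $\deg\psi$ in some $D_\delta$.

Put $H'_n=\rho_n(G_{k'(y_n)})$. It has bounded index in $H_n$. The pullback of $\widetilde X$ to $Y$ has finitely many connected components, and almost all $(\tilde x_n,y_n)$ lie in the component of $(\tilde\xi,y)$. So, for almost all $n$, we have $H'_n\subset\Pi_Y$, and $(**)$ describes $H_n'N/N$. Finally $N\subset\rho(G_F)$, so Lemma 5.1 gives
$$N\subset\lim H'_n. \tag{4}$$

**Proposition 6.1.** *If $\rho$ is GLP, then either conclusion* (i) *of Proposition 5.2 holds, or the whole Frobenius family is exceptional and a diagonal datum exists.*

*Proof.* Let $\Gamma^1=\ker(\Gamma^0\to Q')$ and $Q_0=\theta(1\times\beta_*\Gamma^1)$.

*Suppose that $Q_0$ is open in $Q$.* We have $D_\delta\supset s_\delta(\Gamma^1)=\delta(Q_0)$ and $D_\delta Q=\Pi_Y/N$. So every $D_\delta$ has index at most $[Q:Q_0]$.

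By $(**)$, the groups $H'_nN$ have bounded index. By (4), $\lim H_n'=\lim (H_n'N)$, and this group is therefore open. Hence $\lim H_n$ is open, and (i) holds by Lemma 2.1(a).

*Suppose that $Q_0$ is not open in $Q$.* It is normal in the open subgroup $\theta(1\times\beta_*\Sigma')$ of $Q$, where $\Sigma'=\Gamma^0$. So its Lie algebra $\mathfrak q_0$ is a proper ideal of $\mathfrak q$. The map $\beta_*$ induces a surjection
$$\mathfrak q'\to\mathfrak q/\mathfrak q_0 ,$$
which is $\Gamma$-equivariant when $\Gamma$ acts on the target through $\beta_*$.

The algebra $\mathfrak q$ is a quotient of $\mathfrak d$, so it is perfect. Hence it has a simple quotient $\mathfrak s=\mathfrak q/\mathfrak m$ with $\mathfrak m\supset\mathfrak q_0$. There are finitely many ideals with simple quotient, so the stabilizer $\Sigma_1$ of $\mathfrak m$ is open in $\Sigma$. Let $\tau:\Sigma_1\to\operatorname{Aut}(\mathfrak s)$ be its action. The image $S$ of $\tau$ has Lie algebra $\mathfrak s$.

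Put $\Gamma_1=\beta_*^{-1}\Sigma_1$. On the open subgroup $\mathcal G_\delta=\mathcal G\cap(\Gamma_1\times\delta\Sigma_1\delta^{-1})$ define
$$\kappa_\delta(a,\gamma)=\big(\tau(\beta_*a),\ \tau(\delta^{-1}\gamma\delta)\big)\in S\times S .$$
Its components describe the adjoint action of $\theta(a,\gamma)$ on the quotient $\mathfrak s$ of $\mathfrak q'$ and on $\mathfrak q/\delta\mathfrak m$. So $\kappa_\delta$ factors through $\theta$.

The map $\kappa_\delta$ has open image, already on $\mathcal G_\delta\cap(\Gamma^0\times\Sigma^0)$. But it sends $(a,\delta\beta_*(a)\delta^{-1})$ into the diagonal for all $a\in\Gamma_1$. Hence no $D_\delta$ is open. By $(**)$, the whole Frobenius family is exceptional.

Finally, replace $k'$, $B$ and $Y$ by the extension and covers corresponding to $\Gamma_1$, $\Sigma_1$ and $\mathcal G_1$. The point $\beta$ lifts, and the factorization of $\kappa_1$ through $\theta$ says that the new datum is diagonal. ∎

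**Proposition 6.2.** *Under* (I), *almost all $H_n$ are conjugate in $\Pi$.*

*Proof.* We first show that the $D_\delta$ form finitely many conjugacy classes.

Let $Z$ be the kernel of the adjoint action of $\Pi_Y/N$ on $\mathfrak q$. By (I), $ZQ$ is open. So there is $(a_0,\delta_0)\in\mathcal G$, lying over a positive integer in $\widehat{\mathbb Z}$, with $\theta(a_0,\delta_0)\in Z$.

The group $Z$ centralizes an open subgroup $Q_1\subset Q$ that is normal in $\Pi_Y/N$. Let $\Sigma^1\subset\Sigma^0$ be the preimage of $Q_1$. The closed subgroup $\mathcal H\subset\mathcal G$ generated by $\Gamma^0\times\Sigma^1$ and $(a_0,\delta_0)$ is open.

Conjugation by $(1,\delta_0)\in\Gamma\times\Sigma$ fixes $\Gamma^0\times1$ and $(a_0,\delta_0)$. On $1\times\Sigma^1$ it agrees with conjugation by $(a_0,\delta_0)$. It therefore preserves both $\mathcal H$ and the homomorphism $\theta|\mathcal H$.

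Every $\delta\in\Sigma$ can be written as $\gamma\delta_0^t\varepsilon$, with $\gamma\in\Sigma^0$, $t\in\widehat{\mathbb Z}$ and $\varepsilon$ in a fixed finite set. Then $s_\delta$ is conjugate to $s_\varepsilon$ on the open subgroup
$$\{a\in\Gamma:(a,\varepsilon\beta_*(a)\varepsilon^{-1})\in\mathcal H\}.$$
By Lemma 2.1(b), the $D_\delta$ form finitely many conjugacy classes. By $(**)$ and the same lemma, so do the groups $H_n'N/N$.

We can thus choose $\Pi_Y$-conjugates $H_n''$ of $H_n'$ such that $H''_nN$ equals one group $D$ for almost all $n$. Since $N$ is normal, (4) gives $N\subset\lim H''_n$. Hence $\lim H_n''=D$, and Lemma 2.1(a) gives $H''_n=D$ for almost all $n$. Lemma 2.1(b), applied to $H_n'\subset H_n$, finishes the proof. ∎

## 7. Proofs of the main results

**Theorem A.** By Propositions 5.2 and 6.1, every sequence of distinct points $x_n\in X(\le d)$ satisfies one of the following:

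* almost all $\Pi_{x_n}$ are conjugate to one open subgroup;
* almost all $x_n$ lie in one Frobenius family of exceptional points, and a diagonal datum exists.

A sequence of non-exceptional points whose indices tend to infinity satisfies neither. This proves (1).

Since $K$ is countable, there are at most countably many Frobenius families of exceptional points. Enumerate them. If (2) failed, we could choose distinct $x_n\in X^{ex}(\le d)$ with $x_n$ outside the first $n$ families. This sequence also satisfies neither alternative, which proves (2).

If some $X^{ex}(\le d)$ is infinite, the second alternative supplies a diagonal datum.

Conversely, take a diagonal datum. The map $(\psi^*\tau,\beta^*\tau):G_{k'(Y)}\to S\times S$ factors through $f^*\rho$. Its second component has open image and kills $G_{K(Y)}$. Its first component has open image on $G_{K(Y)}$, since $\operatorname{Lie}S$ is perfect. So the map has open image.

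By (3), at any point over some $\sigma^m\beta$ its image lies in a conjugate of the diagonal. The Frobenius family is therefore an infinite set of exceptional points of bounded degree.

The two components also exhibit $\operatorname{Lie}S$ as a quotient of both Lie algebras in the definition of LU. So LU excludes diagonal data. This proves (3). ∎

**Theorem B.** Otherwise there are $x_n\in X(\le d)$ with pairwise non-conjugate images. This contradicts Propositions 5.2 and 6.2. ∎

**Corollary C.** (1) After removing finitely many points from $X$, the $\ell$-rank is constant and the Tate modules form a representation $T$ of $\pi_1(X)$. Filter $T$ by saturated subrepresentations whose graded pieces are irreducible over $\mathbb Q_\ell$. Then
$$\#A_x(k(x))[\ell^\infty]\le\#\big(\operatorname{gr}T\otimes\mathbb Q_\ell/\mathbb Z_\ell\big)^{G_{k(x)}}.$$
The right side is finite by Lemma 2.2. It takes finitely many values on $X(\le d)$, by Theorem B applied to $\operatorname{gr}T$.

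(2) Let $T=H^2(Z_{\bar x},\mathbb Z_\ell(1))/\text{torsion}$ and $V=T\otimes\mathbb Q_\ell$. For this representation $\mathfrak d$ is reductive [D, 3.4.13] and perfect [CT1, §5], hence semisimple. So Theorem B applies.

The group $\operatorname{Br}(Z_{\bar x})[\ell^\infty]$ is an extension of the fixed finite group $H^3(Z_{\bar x},\mathbb Z_\ell(1))_{\rm tors}$ by $V/(T+V_x)$, where $V_x$ is the span of the divisor classes. By hypothesis, $V_x$ is the subspace killed by $\operatorname{Lie}\Pi_x$. It has a Galois-stable complement by the Hodge index theorem.

So $(V/(T+V_x))^{\Pi_x}$ is finite. Its order depends only on the conjugacy class of $\Pi_x$, and Theorem B leaves finitely many such classes. ∎
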